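\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{algorithm}{Algorithm}
\numberwithin{equation}{section}
\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator{\head}{head}

\title{Uniquely Hamiltonian regular digraphs exist in every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sheehan's conjecture predicts that cycles are the only regular graphs with exactly one Hamilton cycle. The prediction has been confirmed for all odd degrees and for all degrees at least $17$. We settle the corresponding problem for directed graphs, where the answer is the opposite. For every $d\ge2$ we construct infinitely many $d$-regular oriented graphs with exactly one Hamilton cycle. They are strongly $(d-1)$-connected, which is within one of the largest possible value. Thus the theorems of Smith, Thomason and Thomassen on a second Hamilton cycle have no directed analogue in any degree. The main step is a recursive construction that repairs the degree deficiencies of a path without creating crossing forward chords. We also prove that, for each fixed $d\ge3$, it is NP-complete to decide whether a $d$-regular digraph with a given Hamilton cycle has a second one.
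\end{abstract}

\section{Introduction}

All graphs and digraphs considered here are finite and have no loops or parallel edges. Paths and cycles in digraphs are always directed. An \emph{oriented graph} is a digraph with no cycle of length two, and a digraph is \emph{$d$-regular} if all its in-degrees and out-degrees equal $d$. We call a graph or digraph \emph{uniquely Hamiltonian} if the number of its Hamilton cycles is one. Our subject is the question of which degrees a regular uniquely Hamiltonian graph or digraph can have.

For graphs, the first answer came from Smith (see Tutte~\cite{Tutte}), whose parity theorem excludes degree three. Thomason~\cite{Thomason} excluded all odd degrees greater than one. The smallest remaining case is a conjecture of Sheehan from 1975, which would imply all the others.

\begin{conjecture}[\cite{Sheehan}]\label{conj:sheehan}
No $4$-regular graph is uniquely Hamiltonian.
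\end{conjecture}

Thomassen~\cite{Thomassen} used the Local Lemma to exclude all degrees $r\ge300$, and Haxell, Seamone and Verstra\"ete~\cite{HSV} reached $r\ge23$. Liu, Liu and Ning recently obtained the following bound.

\begin{theorem}[\cite{LLN}]\label{thm:lln}
For $r\ge17$, no $r$-regular graph is uniquely Hamiltonian.
\end{theorem}

In the other direction, Fleischner found uniquely Hamiltonian $4$-regular multigraphs~\cite{F94} and uniquely Hamiltonian simple graphs of minimum degree four~\cite{F14}; see also Brinkmann and De Pauw~\cite{BDP}. Thomassen and Zamfirescu~\cite{TZ} constructed arbitrarily large Hamiltonian $4$-regular graphs with boundedly many Hamilton cycles.

The results for large degree all rest on Thomason's parity argument, which repeatedly reverses part of a Hamilton path. That operation is unavailable in a digraph. One may still ask whether the conclusion survives: does a large degree force a second Hamilton cycle in a Hamiltonian regular digraph? In degree two, a classical argument of Rankin~\cite{Rankin} gives easy uniquely Hamiltonian examples, recalled in Section~\ref{sec:main}. We know of no earlier examples of degree at least three. Our main result answers the question for all degrees.

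\begin{theorem}\label{thm:main}
For every $d\ge2$ there are infinitely many strongly $(d-1)$-connected $d$-regular oriented graphs with exactly one Hamilton cycle. The smallest has at most $d^{\,d^2/2+O(1)}$ vertices.
\end{theorem}

Here a digraph is \emph{strongly $k$-connected} if it has more than $k$ vertices and stays strongly connected after the deletion of any set of fewer than $k$ vertices. The connectivity of a $d$-regular digraph is at most $d$. We do not know whether this last value can be attained in Theorem~\ref{thm:main}.

Theorem~\ref{thm:main} does not decide Conjecture~\ref{conj:sheehan}, and it does not lower the bound in Theorem~\ref{thm:lln}. It does limit how far these statements can be strengthened. Goedgebeur, Jooken, Lo, Seamone and Zamfirescu~\cite{GJLSZ} extended Thomassen's method to find a second Hamilton cycle that keeps linearly many edges of the first. However large the degree, one cannot ask it to keep every other edge.

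\begin{corollary}\label{cor:matching}
For every $r\ge3$ there is an $r$-regular bipartite graph with a perfect matching that lies in exactly one Hamilton cycle.
\end{corollary}

Our construction is assembled from pieces of the following kind. An \emph{ordered digraph} has vertices $v_1,\dots,v_n$ and contains the path $v_1v_2\cdots v_n$, called its \emph{spine}. Its other arcs are \emph{chords}. A chord $v_iv_j$ is \emph{forward} if $i<j$ and \emph{backward} otherwise.

Fix $d\ge3$. A \emph{segment} is an ordered oriented graph in which at most $d-1$ chords leave, and at most $d-1$ chords enter, each vertex. A vertex left by exactly $d-1-p$ chords carries $p$ \emph{out-ports}, and \emph{in-ports} are defined in the same way. A segment has equally many in-ports and out-ports, and this number is its \emph{width}.

To \emph{attach} a segment to a set $H$ of further vertices, we add an \emph{entry arc} from $H$ to $v_1$, an \emph{exit arc} from $v_n$ to $H$, an arc from $H$ for each in-port, and an arc to $H$ for each out-port. We require the added arcs into the segment to have distinct tails, and the added arcs out of it to have distinct heads. Every vertex of the segment then has in-degree and out-degree $d$. A segment is \emph{linked} if the following holds for every attachment and every set $B$ of at most $d-2$ vertices: each vertex of the segment outside $B$ has a path to $H$ and a path from $H$, both avoiding $B$.

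\begin{theorem}\label{thm:narrow}
For every $d\ge3$ there is a linked, strongly connected segment $T$ of width $d-2$, with at most $3d^{\,d(d-1)/2+2}$ vertices, such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item the spine is the only Hamilton path of $T$ from its first vertex to its last vertex;
\item the first and last vertices carry no ports, and no vertex carries ports of both kinds.
\end{enumerate}
\end{theorem}

The same pieces allow us to make an arbitrary digraph of bounded degree regular without changing its number of Hamilton paths between two given vertices. This has an algorithmic consequence. For regular graphs of degree at least $17$, the analogous decision problem is trivial by Theorem~\ref{thm:lln}.

\begin{theorem}\label{thm:np}
For every fixed $d\ge3$, it is NP-complete to decide, given a $d$-regular digraph and one of its Hamilton cycles, whether it has a second Hamilton cycle.
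\end{theorem}

For the rest of the paper $d\ge3$ unless stated otherwise, and we put
\[
c=d-1,\qquad k=d-2.
\]
To \emph{join} an out-port to an in-port is to add an arc between the vertices that carry them. Joining a port and a vertex has the analogous meaning.

Section~\ref{sec:tools} collects two uniqueness tools and introduces the basic segment. In Section~\ref{sec:segments} we reduce Theorem~\ref{thm:main} to Theorem~\ref{thm:narrow} and then prove both. Section~\ref{sec:algorithm} contains the proof of Theorem~\ref{thm:np}.

\subsection{Outline of proofs of main results}

A path with only backward chords has a unique Hamilton path starting at its first vertex. It can be made regular everywhere except near its two ends, where about $d^2/2$ ports remain. We call the resulting segment a strip. To use up the ports we need forward chords, and Lemma~\ref{lem:noncrossing} shows that these do no harm as long as no two of them cross.

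We remove the ports one pair at a time. Given a segment, we place $c$ copies of it in a row and put a new vertex in front. The new vertex uses one in-port and one out-port of each copy, which gives it exactly the right degrees. The other ports are matched between neighbouring copies by backward chords. The width drops by one. If the in-ports are treated from left to right, then the new forward chords cross none of the old ones. We leave $k$ pairs of ports unused, and these supply disjoint backward paths through the whole segment. This proves Theorem~\ref{thm:narrow}.

For Theorem~\ref{thm:main} we arrange $N$ segments and $N$ single vertices, called hubs, alternately in a ring. All ports are joined to hubs. A counting argument shows that a Hamilton cycle visits each segment only once. The first $k$ segments consist of two strips each and have only one Hamilton path, so the cycle is determined on them. All other segments are copies of $T$ whose ports are joined to nearby hubs, and the cycle is then forced through them one after another. Because $T$ has width only $d-2$, each hub has a spare arc in each direction. These spare arcs absorb the many ports of the first $k$ segments.

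\section{Noncrossing chords and counting tools}\label{sec:tools}

Two forward chords $v_iv_j$ and $v_{i'}v_{j'}$ \emph{cross} if $i<i'<j<j'$. Our first lemma is a directed relative of the fact that an outerplanar graph has at most one Hamilton cycle. It places no restriction on the backward chords.

\begin{lemma}\label{lem:noncrossing}
If no two forward chords of an ordered digraph cross, then its spine is its only Hamilton path from $v_1$ to $v_n$.
\end{lemma}

\begin{proof}
Suppose that $Q$ is another such path, and let $v_1\cdots v_i$ be the longest initial part that it shares with the spine. The next arc of $Q$ is a forward chord $v_iv_j$. The set $I=\{v_{i+1},\dots,v_{j-1}\}$ is nonempty, has not yet been visited, and does not contain $v_n$. Hence $Q$ later uses an arc $v_{i'}v_{j'}$ from $I$ to a vertex outside $I$. The vertices $v_1,\dots,v_i$ and $v_j$ have been visited by then, so $j'>j$. Thus $v_{i'}v_{j'}$ is a forward chord crossing $v_iv_j$, a contradiction.
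\end{proof}

The next lemma is the case of equality in the usual toughness condition~\cite{Chvatal}.

\begin{lemma}\label{lem:count}
Suppose that the vertices of a digraph are partitioned into a set $H$ of size $N$ and $N$ nonempty sets $U_0,\dots,U_{N-1}$, with no arcs between different sets $U_j$. Then every Hamilton cycle meets each $U_j$ in a single path, which is preceded and followed by vertices of $H$.
\end{lemma}

\begin{proof}
Deleting $H$ from the cycle leaves at most $N$ paths. Each lies in one set $U_j$, and each $U_j$ contains at least one of them.
\end{proof}

Put $m=3c$, so that $m\ge2d$. The \emph{strip} is the ordered digraph on $1,\dots,m$ whose chords go from $i$ to $i-j$ whenever $2\le j\le d$ and $i>j$. It is a segment. Its ports correspond to the chords that would extend beyond its ends. To name them, let
\[
\Lambda=\{(a,j):2\le j\le d,\ 1\le a\le j\},\qquad |\Lambda|=\frac{d(d+1)}2-1 .
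\]
For each \emph{label} $\lambda=(a,j)\in\Lambda$, the strip has an out-port at $\tail(\lambda)$ and an in-port at $\head(\lambda)$, where
\[
\tail(a,j)=a,\qquad \head(a,j)=m+a-j .
\]
These are all of its ports. We have
\begin{equation}\label{eq:positions}
\tail(\lambda)\le d\le m-d<\head(\lambda')\qquad(\lambda,\lambda'\in\Lambda).
\end{equation}
The pairs $(\tail(\lambda),\head(\lambda))$ are distinct, and none of them is $(1,m)$.

The strip is strongly connected. Indeed, a vertex $i\ge3$ has a chord to $i-2$, and vertex $2$ has an arc to $3$. So every vertex reaches $1$, and $1$ reaches every vertex along the spine.

The \emph{double strip} $R$ consists of two strips $S'$ and $S''$, together with one spine arc from the last vertex of $S'$ to the first vertex of $S''$. It is a segment of width $2|\Lambda|$.

\begin{lemma}\label{lem:double}
The segment $R$ is linked, and its spine is its only Hamilton path, with any choice of ends. Its first vertex carries no in-port, its last vertex carries no out-port, and no vertex carries ports of both kinds.
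\end{lemma}

\begin{proof}
The claims about ports follow from \eqref{eq:positions}. There is only one arc between the two strips. A Hamilton path therefore covers $S'$, ending at its last vertex, and then covers $S''$, starting at its first vertex. Since $R$ has no forward chords, the second part must follow the spine. Tracing the first part backwards shows that it too follows the spine.

Attach $R$ to a set $H$, and let $|B|\le k$. The chords and out-ports at any vertex of $R$ give it $c$ distinct out-neighbours, each of which is an earlier vertex of $R$ or lies in $H$. As $c>k$, one of them is outside $B$. By induction on the position, every vertex of $R-B$ reaches $H$ while avoiding $B$. Paths from $H$ are found in the same way, by induction from the other end.
\end{proof}

\section{Narrow segments and the main theorem}\label{sec:segments}

\subsection{Structural reduction}\label{sec:ring}

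In this subsection we assume that a segment $T$ as in Theorem~\ref{thm:narrow} is given. Let
\[
e=k\,(2|\Lambda|-k),\qquad N\ge2e+2k+1 .
\]
Take \emph{hubs} $h_0,\dots,h_{N-1}$ and disjoint segments $U_0,\dots,U_{N-1}$, with indices modulo $N$. Let $U_0,\dots,U_{k-1}$ be copies of $R$, and let the other segments be copies of $T$.

All ports of a copy of $T$ are called \emph{standard}. In each copy of $R$, choose $k$ in-ports of $S'$ and $k$ out-ports of $S''$ and call them standard. This leaves $e$ nonstandard ports of each kind in total. The \emph{band} of $U_j$ is the set of $k+1$ hubs
\[
W_j=\{h_{j-k+1},\dots,h_j,h_{j+1}\}.
\]
We form a digraph $D_N$ in four steps.
\begin{enumerate}[label=(R\arabic*)]
\item For each $j$, add an entry arc from $h_j$ to the first vertex of $U_j$, and an exit arc from the last vertex of $U_j$ to $h_{j+1}$.
\item Join the standard out-ports of $U_j$ bijectively to $W_j\setminus\{h_{j+1}\}$. Join $W_j\setminus\{h_j\}$ bijectively to the standard in-ports of $U_j$.
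\item Add the arcs $h_jh_{j+1}$ for all $j$.
\item Pair the nonstandard in-ports with the nonstandard out-ports. For the $i$th pair, where $1\le i\le e$, delete the arc $h_{k+2i-1}h_{k+2i}$. Then join $h_{k+2i-1}$ to the in-port, and join the out-port to $h_{k+2i}$.
\end{enumerate}
By the choice of $N$, the hubs used in (R4) lie outside $W_{N-1}\cup W_0\cup\dots\cup W_{k-1}$. Hence each $U_j$ is attached to the set of hubs in the sense of the introduction. The spines, together with the entry and exit arcs, form a Hamilton cycle $C$.

\begin{lemma}\label{lem:regular}
The digraph $D_N$ is a $d$-regular oriented graph.
\end{lemma}

\begin{proof}
The vertices of the segments have the right degrees. Each hub lies in $k+1$ bands. Steps (R1) and (R2) therefore give it $k+1=d-1$ arcs in each direction. Step (R3) adds one more in each direction, and (R4) preserves the degrees of the hubs.

There are no parallel arcs, and a cycle of length two would have to consist of a hub and a vertex of a segment. Such a vertex needs both an in-neighbour and an out-neighbour among the hubs. By Theorem~\ref{thm:narrow}(ii) and Lemma~\ref{lem:double}, it must be the first or last vertex of a copy of $R$. The ports at these two vertices are nonstandard, so they are joined to hubs outside the band. The entry and exit arcs use hubs inside the band. Thus no cycle of length two arises.
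\end{proof}

\begin{lemma}\label{lem:unique}
The cycle $C$ is the only Hamilton cycle of $D_N$.
\end{lemma}

\begin{proof}
Let $C'$ be a Hamilton cycle. By Lemma~\ref{lem:count}, it meets each $U_j$ in a Hamilton path of $U_j$. We prove by induction on $j=0,\dots,N-1$ that $C'$ contains the entry arc, the spine and the exit arc of $U_j$.

Suppose first that $j<k$. By Lemma~\ref{lem:double}, the path in $U_j$ is the spine. Its first vertex carries no in-port and its last vertex carries no out-port. So $C'$ uses the entry and exit arcs.

Now let $j\ge k$. All neighbours of $U_j$ lie in $W_j$. By induction, the predecessors of $h_{j-k+1},\dots,h_j$ on $C'$ lie in $U_{j-k},\dots,U_{j-1}$. Hence $C'$ leaves $U_j$ towards $h_{j+1}$, and the only arc that does so is the exit arc.

Again by induction, the successors of $h_{j-k+1},\dots,h_{j-1}$ lie in $U_{j-k+1},\dots,U_{j-1}$. Moreover, $C'$ cannot enter $U_j$ from $h_{j+1}$, since it would then close up on $U_j\cup\{h_{j+1}\}$. So it enters from $h_j$, and the only arc that does so is the entry arc. Thus $C'$ crosses $U_j$ from the first vertex to the last. By Theorem~\ref{thm:narrow}(i), it follows the spine.
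\end{proof}

\begin{lemma}\label{lem:connected}
The digraph $D_N$ is strongly $(d-1)$-connected.
\end{lemma}

\begin{proof}
Let $B$ be a set of at most $k$ vertices. All the segments are linked. It therefore suffices to show that the hubs outside $B$ lie in one strong component of $D_N-B$.

If $U_j$ avoids $B$, then any hub of $W_j$ reaches any other through $U_j$. For a copy of $T$, this holds because $T$ is strongly connected. For a copy of $R$, every hub of $W_j$ sends an arc into the strongly connected strip $S'$ and receives an arc from $S''$. Every vertex of $S''$ can be reached from $S'$, so the claim holds here too.

List the hubs outside $B$ in cyclic order. Consider two consecutive ones, $h_i$ and $h_{i+s+1}$, so that the $s$ hubs between them belong to $B$. Both lie in $W_j$ for each of the $k-s$ indices $j$ with
\[
i+s\le j\le i+k-1 .
\]
Call the pair \emph{broken} if all these $k-s$ segments $U_j$ meet $B$; this includes the case $s=k$. The hubs of an unbroken pair reach each other in $D_N-B$.

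If the pair is broken, then $B$ consists of exactly the $s$ hubs between its members and one vertex from each of these $k-s$ segments. When $s\ge1$, the hubs in $B$ determine the pair. When $s=0$, the $k$ consecutive segments meeting $B$ determine it. So at most one pair is broken, and the other pairs connect all hubs outside $B$.
\end{proof}

\subsection{Construction and estimates}\label{sec:construction}

We now build the segment $T$. The $k$ labels in
\[
K=\{(a,c):1\le a\le c-1\}\subseteq\Lambda
\]
will keep their ports. List the remaining labels as $\lambda_1,\dots,\lambda_q$, where
\[
q=|\Lambda|-k=\frac{d(d-1)}2+1,
\qquad
\head(\lambda_1)\le\head(\lambda_2)\le\dots\le\head(\lambda_q).
\]
The only labels whose head is at most $m+2-d$ are $(1,d)$, $(2,d)$ and $(1,c)$, and the last of these belongs to $K$. Hence $\lambda_1=(1,d)$ and $\lambda_2=(2,d)$.

We define ordered digraphs $T_0,\dots,T_q$. Each consists of disjoint strips and some further vertices, which we call \emph{apexes}. For every label $\lambda\notin\{\lambda_1,\dots,\lambda_t\}$, the digraph $T_t$ will have an out-port $\lambda$ at the vertex $\tail(\lambda)$ of its first strip, and an in-port $\lambda$ at the vertex $\head(\lambda)$ of its last strip. It will have no other ports.

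Let $T_0$ be the strip. For $1\le t\le q$, take a new apex $z$ followed by $c$ copies $X_1,\dots,X_c$ of $T_{t-1}$, and concatenate them along one spine. Then add the following chords.
\begin{enumerate}[label=(T\arabic*)]
\item For $1\le i\le c$, join $z$ to the in-port $\lambda_t$ of $X_i$, and join the out-port $\lambda_t$ of $X_i$ to $z$.
\item For $1\le i<c$ and every $\lambda\notin\{\lambda_1,\dots,\lambda_t\}$, join the out-port $\lambda$ of $X_{i+1}$ to the in-port $\lambda$ of $X_i$.
\end{enumerate}
Call the result $T_t$. The apex $z$ has $c$ chords in each direction. The unused ports are the out-ports of $X_1$ and the in-ports of $X_c$ with labels outside $\{\lambda_1,\dots,\lambda_t\}$, as required.

One adjustment is needed to remove cycles of length two. Consider a copy of $T_1$ inside $T_q$. Let $z_1$ be its apex, and let $z_2$ be the first vertex of the copy of $T_2$ containing it. Write $1$ and $2$ for the first two vertices of its first strip. Step (T1) has created the backward chords $1\to z_1$ and $2\to z_2$. Replace them by the backward chords
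\[
2\to z_1\qquad\text{and}\qquad 1\to z_2 .
\]
Let $T$ be obtained from $T_q$ by doing this in every copy of $T_1$. No degree changes.

\begin{lemma}\label{lem:segment}
The ordered digraph $T$ is a segment of width $k$ with at most $3d^{\,q+1}$ vertices, and it satisfies Theorem~\textup{\ref{thm:narrow}(ii)}.
\end{lemma}

\begin{proof}
We look for parallel or opposite arcs created in step $t$. The chords added in (T2) between two given copies have distinct pairs of ends. None is opposite to the spine arc between those copies, because no label has tail $1$ and head $m$.

In (T1), the apex sends one chord to each $X_i$ and receives one from each $X_i$. By \eqref{eq:positions}, the two chords meet $X_i$ in different vertices, and the outgoing chord does not end at the first vertex of $X_1$. The incoming chord from $X_1$ starts at the first vertex of $X_1$ only when $t=1$, since for $t\ge2$ that vertex is an apex.

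So the only defects in $T_q$ are the cycles of length two on $\{z_1,1\}$, and the adjustment removes them. After it, $z_1$ still receives one chord from each of its strips, and $z_2$ still receives one chord from each of its copies of $T_1$. Thus no parallel arcs appear. No opposite arcs appear either: the chords leaving apexes end at vertices numbered above $d$ in their strips, and neither $z_1\to2$ nor $z_2\to1$ is a spine arc.

The out-ports of $T$ lie at the vertices $1,\dots,c-1$ of its first strip. Its in-ports lie at the vertices $m-c+1,\dots,m-1$ of its last strip. Its first vertex is an apex. This gives the width and (ii).

Finally, $|V(T_0)|\le3d$ and $|V(T_t)|=1+c\,|V(T_{t-1})|\le d\,|V(T_{t-1})|$, which gives the bound on the order.
\end{proof}

\begin{lemma}\label{lem:laminar}
No two forward chords of $T$ cross.
\end{lemma}

\begin{proof}
The adjustment involves only backward chords, so we may prove the statement for $T_t$ by induction on $t$. The strip has no forward chords. In general, the forward chords are exactly the chords leaving apexes. Each forward chord of $T_{t-1}$ therefore ends at a vertex $\head(\lambda_s)$ of some strip, with $s<t$.

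Forward chords in different copies $X_i$ do not cross, and the new forward chords all have the same tail $z$. Consider a new chord $zw$, where $w$ is the vertex $\head(\lambda_t)$ of the last strip of $X_i$. An old chord crossing $zw$ would lie in $X_i$ and end after $w$. All vertices of $X_i$ after $w$ belong to its last strip. So we would have $\head(\lambda_s)>\head(\lambda_t)$ for some $s<t$, contrary to the order of the labels.
\end{proof}

For $(a,c)\in K$, consider the vertices of all strips whose number is congruent to $a$ modulo $c$. Within a strip, these vertices form a backward path along the chords of length $c$. Since $c$ divides $m$, this path runs from $\head(a,c)$ to $\tail(a,c)$. The chords with label $(a,c)$ added in (T2) join the path in each strip to the path in the preceding strip.

We thus obtain a path of backward chords from the in-port $(a,c)$ of $T$ to its out-port $(a,c)$. We call it a \emph{strand}. The $k$ strands are pairwise disjoint.

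\begin{lemma}\label{lem:linked}
The segment $T$ is strongly connected and linked.
\end{lemma}

\begin{proof}
The first vertex reaches every vertex along the spine, and every vertex reaches the last one. Each strip is strongly connected, and a strand leads from the last strip to the first. The first strip sends a chord to the first vertex of $T$. Hence $T$ is strongly connected.

Attach $T$ to a set $H$, and let $|B|\le k$. Let $v$ be a vertex of $T$ outside $B$. We find a path from $v$ to $H$ that avoids $B$, in three cases.

Suppose first that $v$ is vertex $i$ of a strip, with $i>d$. Its out-neighbours $i-2,\dots,i-d$ represent all residues modulo $c$, so it has a backward chord to every strand. Following these chords and then the strands gives $k$ paths to $H$ through vertices earlier than $v$. The spine and the exit arc give one more path, through later vertices. These $k+1$ paths have only $v$ in common, so one of them avoids $B$.

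Suppose next that $v$ is an apex. Its $c$ outgoing chords end at distinct strip vertices numbered above $d$. As $c>k$, one of these vertices lies outside $B$, and the first case applies to it.

Finally, suppose that $v$ is a strip vertex numbered at most $d$. Its chords and out-ports give it $c$ distinct out-neighbours, each of which is earlier than $v$ or lies in $H$. One of them is outside $B$. Induction on the position of $v$ in $T$ completes this case.

It remains to find a path from $H$ to $v$. If $v$ is vertex $i$ of a strip with $i\le m-d$, then its in-neighbours $i+2,\dots,i+d$ meet every strand. The strands give $k$ paths from $H$ to $v$ through later vertices. The entry arc and the spine give one more through earlier vertices. Again these paths have only $v$ in common, and one avoids $B$.

If $v$ is an apex, then its $c$ incoming chords start at distinct strip vertices numbered at most $d\le m-d$. One of them is outside $B$, and the preceding case applies.

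If $v$ is a strip vertex numbered above $m-d$, then its chords and in-ports give it $c$ distinct in-neighbours. Each is an apex, a later vertex of $T$, or a vertex of $H$. One of them is outside $B$, and we finish by induction from the end of $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:narrow}]
Lemma~\ref{lem:segment} gives the width, property (ii), and the bound on the order, since $q+1=d(d-1)/2+2$. Lemmas~\ref{lem:laminar} and~\ref{lem:noncrossing} give property (i). Lemma~\ref{lem:linked} gives the remaining assertions.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $d\ge3$, and use the segment of Theorem~\ref{thm:narrow} in the construction of Section~\ref{sec:ring}. By Lemmas~\ref{lem:regular}, \ref{lem:unique} and~\ref{lem:connected}, the digraph $D_N$ has the required properties for every $N\ge2e+2k+1$. The least such $N$ is $O(d^3)$, and then $D_N$ has at most $d^{\,d^2/2+O(1)}$ vertices.

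For $d=2$ we use Rankin's argument~\cite{Rankin}. Let $n\ge8$ be even and not divisible by $3$. Consider the $2$-regular oriented graph on $\mathbb Z_n$ with arcs $i\to i+1$ and $i\to i-2$. If a Hamilton cycle uses $i\to i+1$, then it cannot use $i+3\to i+1$, so it uses $i+3\to i+4$. Since $3$ generates $\mathbb Z_n$, it then uses all arcs of the first kind. The arcs of the second kind alone form two disjoint cycles. So there is exactly one Hamilton cycle, and in particular the digraph is strongly connected.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:matching}]
Let $D$ be a uniquely Hamiltonian $(r-1)$-regular digraph. Replace each vertex $v$ by an edge $v^-v^+$, and each arc $uv$ by an edge $u^+v^-$. The resulting bipartite graph is $r$-regular, and the edges $v^-v^+$ form a perfect matching. The Hamilton cycles containing this matching correspond bijectively to the Hamilton cycles of $D$.
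\end{proof}

\section{Deciding whether a second Hamilton cycle exists}\label{sec:algorithm}

In this section $d\ge3$ is fixed, so $T$ and $R$ have constant size. We write $A(F)$ for the arc set of a digraph $F$.

\subsection{The algorithm}

The following algorithm inserts a given digraph at the end of the ring from Section~\ref{sec:ring}.

\begin{algorithm}\label{alg:embed}
The input is a digraph $F$ with all in-degrees and out-degrees at most $d$, a vertex $s$ of in-degree zero, and a vertex $t\ne s$ of out-degree zero.
\begin{enumerate}[label=\arabic*.]
\item Put $p=d\,|V(F)|-|A(F)|-1$ and $N=2(e+p)+2k+1$.
\item Take hubs and segments as in Section~\ref{sec:ring}, and carry out (R1)--(R3).
\item Delete the exit arc of $U_{N-1}$. Add a copy of $F$, an arc from the last vertex of $U_{N-1}$ to $s$, and an arc from $t$ to $h_0$.
\item Give each vertex of $F$ as many nonstandard in-ports and out-ports as it needs to reach in-degree and out-degree $d$. This creates $p$ ports of each kind.
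\item Carry out (R4) with $e+p$ in place of $e$, and return the resulting digraph $D(F)$.
\end{enumerate}
\end{algorithm}

\subsection{Correctness and running time}

\begin{lemma}\label{lem:embed}
Algorithm~\ref{alg:embed} takes $O(|V(F)|)$ steps and returns a $d$-regular digraph. The Hamilton cycles of $D(F)$ correspond bijectively to the Hamilton paths of $F$ from $s$ to $t$. The cycle corresponding to a given path can be written down in linear time.
\end{lemma}

\begin{proof}
We have $N=O(|V(F)|)$, which gives the running time. The degrees are checked as in Lemma~\ref{lem:regular}. Each nonstandard port is joined to its own hub, so no parallel arcs arise.

Let $C'$ be a Hamilton cycle of $D(F)$. Apply Lemma~\ref{lem:count} with $U^*=V(U_{N-1})\cup V(F)$ as the last set. The induction in Lemma~\ref{lem:unique} is unchanged for $j\le N-2$. So $C'$ contains the entry arc, the spine and the exit arc of each of $U_0,\dots,U_{N-2}$. This determines the successor of every hub except $h_{N-1}$, and the predecessor of every hub except $h_0$. Hence $C'$ enters $U^*$ from $h_{N-1}$ and leaves it towards $h_0$.

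Neither of these hubs is used in the last step of the algorithm. Therefore $C'$ enters $U^*$ at the first vertex of $U_{N-1}$ and leaves it at $t$. The only arc between $U_{N-1}$ and $F$ goes from the last vertex of $U_{N-1}$ to $s$. By Theorem~\ref{thm:narrow}(i), the cycle follows the spine of $U_{N-1}$ and then a Hamilton path of $F$ from $s$ to $t$.

Conversely, every such path, together with the spines and the arcs just described, forms a Hamilton cycle.
\end{proof}

To finish, we use the theorem of Plesn\'ik~\cite{Plesnik} that Hamiltonicity is NP-complete for digraphs whose in-degrees and out-degrees are at most two. We plant a known cycle using vertex gadgets that can be traversed in two modes, an idea that goes back to Papadimitriou and Steiglitz~\cite{PS}.

\begin{proof}[Proof of Theorem~\ref{thm:np}]
The problem is clearly in NP. Let $G$ be a digraph on $\mathbb Z_n$, where $n\ge3$, with in-degrees and out-degrees at most two. Form a digraph $G'$ with vertices $x_i,y_i,w_i$ for $i\in\mathbb Z_n$. Join $x_i$ and $y_i$ in both directions, and join $y_i$ and $w_i$ in both directions. Add the arcs $x_iw_{i+1}$ for all $i$, and an arc $w_ix_j$ for each arc $ij$ of $G$. All in-degrees and out-degrees of $G'$ are at most three.

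A Hamilton cycle of $G'$ passes through each triple either as $x_iy_iw_i$ or as $w_iy_ix_i$. An arc leaving the triple at $w_i$ ends at some $x_j$, and the arc leaving it at $x_i$ ends at $w_{i+1}$. So all triples are passed in the same way. The first way gives exactly the Hamilton cycles of $G$. The second gives exactly one further cycle, namely $w_0y_0x_0w_1y_1x_1\cdots$.

Split $y_0$ into a vertex $s$ that keeps its outgoing arcs and a vertex $t$ that keeps its incoming arcs. Call the result $F$. Its Hamilton paths from $s$ to $t$ correspond to the Hamilton cycles of $G'$, and one of them is known explicitly. By Lemma~\ref{lem:embed}, we obtain in polynomial time a $d$-regular digraph $D(F)$ together with a Hamilton cycle. This digraph has a second Hamilton cycle if and only if $G$ is Hamiltonian.
\end{proof}

\end{document}
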